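\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uY}{\mathbf{Y}}
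\newcommand{\uz}{\mathbf{z}}
\newcommand{\uxi}{\boldsymbol{\xi}}

\begin{document}

\title[Algebraic independence and regular systems]
{Algebraic independence at the points realizing
the regular systems of Schmidt and Summerer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Roy proved that the regular systems of W.~M.~Schmidt and L.~Summerer
are realized by points $(1,\xi_1,\dots,\xi_{n-1})$ of $\bR^n$. We show
that, once the ratio of such a system is at least $3^{n(n-1)}$, the
numbers $\xi_1,\dots,\xi_{n-1}$ are algebraically independent for every
point which realizes it. Moreover, in each degree, the non-zero integer
polynomials are bounded from below at that point by a fixed negative
power of their height. The same holds for all points whose two
exponents of simultaneous approximation have a large ratio and come
close enough to equality in the inequality of Marnat and Moshchevitin.
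Thus an open part of the spectrum of these exponents is missed by all
hypersurfaces defined over $\bQ$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge 2$, put $d=n-1$, and let
$\uxi=(\xi_1,\dots,\xi_d)\in\bR^d$. Denote by $\uu$ a unit vector of
$\bR^n$ proportional to $(1,\xi_1,\dots,\xi_d)$. For $q\ge 0$, let
$\uL_\uu(q)\in\bR^n$ be the list of the logarithms of the successive
minima, with respect to $\bZ^n$, of the convex body
\[
 \big\{\uz\in\bR^n\,;\ \|\uz\|\le e^q,\ |\uz\cdot\uu|\le e^{-dq}\big\}.
\]
The map $\uL_\uu$ determines the classical exponents of approximation
to $\uxi$. Schmidt and Summerer \cite{SSa} and Roy \cite{R15b} described
all such maps, up to bounded functions, in combinatorial terms. This
settles the theory when $\uxi$ is free to move in $\bR^d$. Much less is
known when its coordinates are tied by an algebraic relation, and one
may ask whether some of the behaviors allowed by the theory exclude
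every such relation. Liouville's inequality shows that this may happen
when the exponents are infinite. Our purpose is to show that it also
happens with finite exponents, for the regular systems of \cite{SSb}.
We use the slightly larger class introduced in \cite{R15a}.

\begin{definition}
Let $0<X_1<X_2<\cdots$ be an unbounded sequence, and put
$q_i=(X_i+\cdots+X_{i+d})/n$. The \emph{quasi-regular system} attached to
it is the map $\uP\colon[q_1,\infty)\to\bR^n$ whose value at
$q\in[q_i,q_{i+1}]$ is obtained by sorting the numbers
\[
 X_i+n(q-q_i)-q,\quad X_{i+1}-q,\quad\dots,\quad X_{i+d}-q
\]
in increasing order. It is \emph{regular of ratio $\rho$} if
$X_{i+1}=\rho X_i$ for all $i$. We say that $\uxi$ \emph{realizes} $\uP$
if $\uL_\uu-\uP$ is bounded on $[q_1,\infty)$.
\end{definition}

By \cite{R15a}, such a point exists as soon as $X_{i+1}\ge X_i+\log4$
for all $i$. Regular systems matter because they are extremal. Let
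$\lambda(\uxi)$ (resp.\ $\hat\lambda(\uxi)$) be the supremum of the
numbers $\lambda$ such that
\[
 1\le y_0\le Q,\qquad \max_{1\le j\le d}|y_0\xi_j-y_j|\le Q^{-\lambda}
\]
has an integer solution for arbitrarily large $Q$ (resp.\ for all large
$Q$). If $d\ge2$ and $1,\xi_1,\dots,\xi_d$ are linearly independent over
$\bQ$, a theorem of Marnat and Moshchevitin \cite{MM} states that
$(\alpha,\beta)=(\hat\lambda(\uxi),\lambda(\uxi))$ satisfies
\begin{equation}
 \label{eq:MM}
 \alpha+\frac{\alpha^2}{\beta}+\cdots+\frac{\alpha^d}{\beta^{d-1}}\le 1.
\end{equation}
Equality holds, with $\beta/\alpha=\rho$, when $\uxi$ realizes a regular
system of ratio $\rho$.

Equality may also hold at algebraically dependent points. This is so for
$(\xi,\xi^2)$ when $\xi$ is one of Roy's extremal numbers \cite{R04},
and Po\"els and Roy \cite{PR} found similar points on quadrics in all
dimensions. In these examples we have $\beta/\alpha<2$. On the other
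hand, there are upper bounds for $\hat\lambda$ on various hypersurfaces
(see \cite{KM,PR} and, for $(\xi,\xi^3)$, the recent paper \cite{Mo}).
They concern a fixed degree or deteriorate as the degree grows. For the
same reason, the criteria for algebraic independence of Schmidt
\cite{Sc} and of Philippon \cite{Ph} ask for approximations of unbounded
order. Our main result applies to all degrees simultaneously.

We write $H(f)$ for the largest absolute value of the coefficients of a
polynomial $f$. We say that $\uxi$ is \emph{Diophantine in every degree}
if, for each integer $k\ge1$, there is a number $\omega>0$ such that
\[
 |f(\uxi)|\ge (2H(f))^{-\omega}
\]
for all non-zero $f\in\bZ[Y_1,\dots,Y_d]$ of degree at most $k$. This
implies that $\xi_1,\dots,\xi_d$ are algebraically independent over
$\bQ$.

\begin{theorem}
 \label{thm:main}
Suppose that $\uxi$ realizes a quasi-regular system whose ratios
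$X_{i+1}/X_i$ are bounded and at least equal to $3^{n(n-1)}$. Then
$\uxi$ is Diophantine in every degree. In particular, its coordinates
are algebraically independent over $\bQ$.
\end{theorem}

The hypothesis may be replaced by an open condition on two exponents.

\begin{theorem}
 \label{thm:exp}
Let $n\ge3$, and let $\alpha,\beta$ be positive real numbers with
$\beta/\alpha>3^{n(n-1)}$ for which equality holds in \eqref{eq:MM}.
Then $(\alpha,\beta)$ has a neighborhood $V$ in $\bR^2$ with the
following property. If $1,\xi_1,\dots,\xi_d$ are linearly independent
over $\bQ$ and if $(\hat\lambda(\uxi),\lambda(\uxi))\in V$, then $\uxi$
is Diophantine in every degree.
\end{theorem}

A large value of $\hat\lambda$ would not suffice by itself, because
quadrics of Witt index at least $2$ carry points with linearly
independent coordinates and $\hat\lambda=1$ (see \cite{PR}).

\begin{corollary}
 \label{cor}
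Let $\uxi$ be as in one of the above theorems. Then the algebraic
closure of $\bQ(\uxi)$ in $\mathbb{C}$ contains no $U$-number in the
sense of Mahler, and in particular no Liouville number.
\end{corollary}

For $n=2$, Theorem \ref{thm:main} follows from Roth's theorem
\cite{Roth} and from its extension by A.~Baker \cite{Ba}, which excludes
$U$-numbers when the good rational approximations are not too sparse
(see also \cite{AB}). For $n\ge3$, it is an analogue of these results
in which an algebraic number is replaced by a point of a hypersurface
that may be transcendental. We have no reason to believe that the
threshold $3^{n(n-1)}$ is close to the truth (for $n=3$, the proof
allows $219$), and we obtain no explicit value for $\omega$.

Here is the idea of the proof. Suppose that $\uxi$ is a generic point of
a variety $Z$ of dimension $m<d$ defined over $\bQ$. The system provides
rational approximations $\ux_i$ to $\uxi$ whose heights have
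geometrically increasing logarithms. The directions of the errors
$\ux_i-\uxi$ cannot all be nearly tangent to $Z$, and so at most $m$ out
of $d$ consecutive points $\ux_i$ lie on $Z$. Next, as in Roth's method,
we construct a polynomial in $r$ groups of variables which vanishes to
high order at $(\uxi,\dots,\uxi)$, and we evaluate it at $r$ consecutive
approximations. Since $\uxi$ is transcendental, each vanishing condition
amounts to a number of rational equations which is exponential in $r$.
Up to a bounded factor per group, this is paid for by $m$ coordinates of
each approximation. The points outside $Z$ supply one more coordinate,
while the degree of $Z$ enters the count only once. For large $r$, we
get a contradiction. To obtain lower bounds and not only non-vanishing,
we let the equations of $Z$ vary. This is done in an ultrapower of
$\bQ$, in the spirit of Robinson and Roquette \cite{RR}, at a scale
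where the dimension of $Z$ is minimal.

\section{Chains of rational points}

For $\ux\in\bQ^d$, we denote by $\den(\ux)$ the least common denominator
of its coordinates. All constants implied by $\ll$, $\gg$ and $\asymp$
are independent of the index $i$.

\begin{definition}
 \label{def:chain}
Let $\rho\ge2$. A \emph{$\rho$-chain} for $\uxi$ is a sequence of points
$\ux_i\in\bQ^d$, together with positive real numbers $t_i$, such that,
for all large $i$,
\begin{itemize}
 \item[1)] $\rho t_i\le t_{i+1}\ll t_i$,
 \item[2)] $\den(\ux_i)\ll e^{t_i}$ and $\|\ux_i-\uxi\|\ll e^{-t_{i+1}}$,
 \item[3)] $\ux_i,\dots,\ux_{i+d}$ lie in no affine hyperplane.
\end{itemize}
\end{definition}

In this section, we derive such a chain from the hypotheses of each
theorem. Nothing else from these hypotheses will be used afterwards.

\begin{lemma}
 \label{lem:chain1}
Let $\rho\ge2$. If $\uxi$ realizes a quasi-regular system whose ratios
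$X_{i+1}/X_i$ are bounded and at least equal to $\rho$, then $\uxi$ has
a $\rho$-chain.
\end{lemma}

\begin{proof}
Put
\[
 t_i=X_i+\cdots+X_{i+d-1}
 \et
 v_i=nq_i=t_i+X_{i+d}=X_i+t_{i+1}.
\]
Then the condition 1) holds. For $v\ge0$, consider the norms
\[
 N_v(\uz)=\max\{\|\uz\|,\,e^v|\uz\cdot\uu|\}
 \et
 N^*_v(\uy)=\max\{e^{-v}\|\uy\|,\,\|\uy\wedge\uu\|\}
\]
on $\bR^n$, and denote their successive minima by $\mu_j(v)$ and
$\mu^*_j(v)$. By hypothesis, for $v_i\le v\le v_{i+1}$, the numbers
$\log\mu_j(v)$ are, up to order and up to a bounded error,
\begin{equation}
 \label{eq:list}
 X_i+v-v_i,\quad X_{i+1},\quad\dots,\quad X_{i+d}.
\end{equation}
The norm $N_v^*$ is within a bounded factor of the dual norm of $N_v$.
So Mahler's duality theorem \cite[Chapter VIII, \S5]{Ca} gives
$\mu^*_1(v)\mu_n(v)\asymp1$ uniformly in $v$. Taking $v=v_i$, we obtain
non-zero points $\uz_i,\uy_i\in\bZ^n$ with
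\[
 \|\uz_i\|\ll e^{X_i},\quad
 |\uz_i\cdot\uu|\ll e^{-t_{i+1}},\quad
 \|\uy_i\|\ll e^{t_i},\quad
 \|\uy_i\wedge\uu\|\ll e^{-X_{i+d}}.
\]

Fix $c>0$ and take $v=v_i-c$. For large $i$, we have $v\ge v_{i-1}$, and
the largest number in the corresponding list \eqref{eq:list} is
$X_{i+d}-c$. Hence $N^*_v(\uy_i)\gg e^{c-X_{i+d}}$, with an implied
constant that does not depend on $c$. If $c$ is large enough, this
exceeds $\|\uy_i\wedge\uu\|$, and so $N^*_v(\uy_i)=e^{-v}\|\uy_i\|$. It
follows that $\|\uy_i\|\gg e^{t_i}$, and thus
\begin{equation}
 \label{eq:dist}
 \dist(\uy_i,\uu):=\frac{\|\uy_i\wedge\uu\|}{\|\uy_i\|}\ll e^{-v_i}
 \le e^{-t_{i+1}}.
\end{equation}
For large $i$, the point $\uy_i$ is therefore proportional to
$(1,\ux_i)$ for some $\ux_i\in\bQ^d$ which satisfies 2).

For $i-d<j\le i$, we find
\[
 |\uz_i\cdot\uy_j|
 \le \|\uz_i\|\,\|\uy_j\wedge\uu\|+|\uz_i\cdot\uu|\,\|\uy_j\|
 \ll e^{X_i-X_{j+d}}+e^{t_j-t_{i+1}},
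\]
which tends to $0$ as $i\to\infty$. So $\uz_i$ is orthogonal to
$\uy_{i-d+1},\dots,\uy_i$ for large $i$. If it were also orthogonal to
$\uy_{i+1}$, then \eqref{eq:dist} would give
\[
 |\uz_i\cdot\uu|\le\|\uz_i\|\,\dist(\uy_{i+1},\uu)\ll e^{X_i-v_{i+1}},
\]
hence $e^{X_{i+1}}\asymp\mu_1(v_{i+1})\ll e^{X_i}$, which is false for
large $i$. Thus each $\uy_{i+1}$ of large index lies outside the span of
its $d$ predecessors. This proves 3).
\end{proof}

For the second theorem, we rely on the work of Nguyen, Po\"els and Roy
on the points which nearly achieve equality in \eqref{eq:MM}. The
quantitative structure theorem stated in the introduction of \cite{NPR}
implies the following. \emph{Let $d\ge2$, let $0<\alpha<\beta$ give
equality in \eqref{eq:MM}, and let $\eta>0$. Then $(\alpha,\beta)$ has a
neighborhood $V$ such that, if $1,\xi_1,\dots,\xi_d$ are linearly
independent over $\bQ$ and $(\hat\lambda(\uxi),\lambda(\uxi))\in V$,
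there are points $\uy_i\in\bZ^n$ with $\|\uy_i\|\to\infty$ which satisfy}
\begin{equation}
 \label{eq:NPR}
 \Big|\frac{\log\|\uy_{i+1}\|}{\log\|\uy_i\|}-\frac\beta\alpha\Big|\le\eta,
 \quad
 \|\uy_i\wedge\uu\|\le\|\uy_i\|^{-\beta+\eta},
 \quad
 \det(\uy_i,\dots,\uy_{i+d})\neq0
\end{equation}
\emph{for all large $i$.}

\begin{lemma}
 \label{lem:chain2}
Let $d\ge2$ and $\rho\ge2$, and let $\alpha,\beta>0$ give equality in
\eqref{eq:MM}, with $\beta/\alpha>\rho$. If $1,\xi_1,\dots,\xi_d$ are
linearly independent over $\bQ$ and if
$(\hat\lambda(\uxi),\lambda(\uxi))$ is close enough to $(\alpha,\beta)$,
in terms of $d,\rho,\alpha,\beta$ only, then $\uxi$ has a $\rho$-chain.
\end{lemma}

\begin{proof}
Put $\theta=\beta/\alpha$. Equality in \eqref{eq:MM} means that
$\beta=\theta^d/(1+\theta+\cdots+\theta^{d-1})$, so
\[
 1+\beta=\theta+\frac{1}{1+\theta+\cdots+\theta^{d-1}}>\theta.
\]
Choose $\eta>0$ with $\theta-\eta\ge\rho$ and
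$1+\beta-\eta\ge\theta+\eta$, and take $\uy_i$ as in \eqref{eq:NPR}.
With $t_i=\log\|\uy_i\|$, we have
$\rho t_i\le t_{i+1}\le(\theta+\eta)t_i$ and
\[
 \dist(\uy_i,\uu)\le e^{-(1+\beta-\eta)t_i}\le e^{-t_{i+1}}
\]
for large $i$. So the points $\ux_i$ for which $(1,\ux_i)$ is
proportional to $\uy_i$ form a $\rho$-chain.
\end{proof}

\section{An upper bound for the index}

We will need an algebraic substitute for Roth's lemma. Its proof rests
on the exchange of a derivative in one group of variables against
derivatives in the others, a device which is familiar from Dyson's lemma
and from the product theorem \cite{EV,Fa}. What matters here is that the
bound is a plain sum over the groups. It therefore remains useful when
the ratios of the degrees stay bounded while the number of groups grows.

Let $K$ be a field of characteristic $0$. For $j=1,\dots,r$, let $\uY_j$
be a group of $s_j$ variables, and let $\ub_j$ be an $s_j$-tuple of
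elements of a fixed extension of $K$. Put $\ub=(\ub_1,\dots,\ub_r)$, and
choose weights $0<w_1\le\cdots\le w_r$. For a multi-index
$\sigma=(\sigma_1,\dots,\sigma_r)$ with $\sigma_j\in\bZ_{\ge0}^{s_j}$,
we denote by $\partial^\sigma$ the corresponding partial derivative, and
we set
\[
 w(\sigma)=w_1|\sigma_1|+\cdots+w_r|\sigma_r|,
\]
where $|\sigma_j|$ is the sum of the entries of $\sigma_j$. The
\emph{index} $\ind(F)$ of a polynomial $F\in K[\uY_1,\dots,\uY_r]$ is the
least value of $w(\sigma)$ for which $\partial^\sigma F(\ub)\neq0$, with
$\ind(0)=\infty$.

\begin{lemma}
 \label{lem:index}
Suppose that, for each $j$ separately, the coordinates of $\ub_j$ are
algebraically independent over $K$. If $F\neq0$ has total degree at most
$D_j$ in $\uY_j$ for each $j$, then
\[
 \ind(F)\le D_2w_1+D_3w_2+\cdots+D_rw_{r-1}.
\]
\end{lemma}

\begin{proof}
For $r=1$, we have $F(\ub)\neq0$. Suppose that $r\ge2$, and let $Y$ be
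one of the variables of the last group. As $K$ has characteristic $0$,
there is a $K$-derivation $\delta$ of $K(\ub)$ which maps to $1$ the
coordinate of $\ub_r$ corresponding to $Y$, and maps to $0$ the other
coordinates of $\ub_r$. For any polynomial $G$ over $K$, we have
\begin{equation}
 \label{eq:deriv}
 \delta(G(\ub))=\frac{\partial G}{\partial Y}(\ub)
  +\sum_{j<r}\ \sum_{h=1}^{s_j}
   \delta(b_{j,h})\frac{\partial G}{\partial Y_{j,h}}(\ub).
\end{equation}
Take $G=\partial^\sigma F$ with $w(\sigma)<\ind(F)-w_{r-1}$. Then
$G(\ub)$ and all terms of the double sum in \eqref{eq:deriv} vanish, so
$(\partial G/\partial Y)(\ub)=0$. This shows that
\[
 \ind(\partial F/\partial Y)\ge\ind(F)-w_{r-1},
\]
for any polynomial $F$ over $K$.

Now choose a monomial in $\uY_r$ of largest total degree among those
which occur in $F$, and apply to $F$ the corresponding derivative. We
get a non-zero polynomial $F_1\in K[\uY_1,\dots,\uY_{r-1}]$ with
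$\ind(F)\le\ind(F_1)+D_rw_{r-1}$. The conclusion follows by induction
on $r$.
\end{proof}

\section{The choice of a scale}

Fix a non-principal ultrafilter $\cU$ on the set of positive integers.
Let ${}^*\bQ\subset{}^*\bR$ be the fields of sequences
$z=(z_\ell)_{\ell\ge1}$ of rational, respectively real, numbers, where
two sequences are identified if they agree on a set belonging to $\cU$.
We embed $\bR$ in ${}^*\bR$ by means of the constant sequences.

By a \emph{scale}, we mean a sequence $T=(T_\ell)$ of positive real
numbers with $\lim_\cU T_\ell=\infty$. For $z\in{}^*\bR$, we define
\[
 \nu_T(z)=\lim_\cU\frac{-\log|z_\ell|}{T_\ell}\in[-\infty,\infty].
\]
The elements with $\nu_T(z)>-\infty$ form a ring, and all our
computations with $\nu_T$ take place in it. There we have
\[
 \nu_T(zz')=\nu_T(z)+\nu_T(z')
 \et
 \nu_T(z+z')\ge\min\{\nu_T(z),\nu_T(z')\}.
\]
Writing $h(a/b)=\log\max\{|a|,|b|\}$ for a reduced fraction $a/b$, we
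also define
\[
 K_T=\Big\{z\in{}^*\bQ\,;\ \lim_\cU h(z_\ell)/T_\ell=0\Big\}.
\]
This is a subfield of ${}^*\bQ$. The function $\nu_T$ vanishes at the
non-zero elements of $K_T$ and of $\bR$. So $\nu_T(g(\uxi))\ge0$ for each
$g$ in the ordinary polynomial ring $K_T[\uY]=K_T[Y_1,\dots,Y_d]$, and
\[
 \gp_T=\big\{g\in K_T[\uY]\,;\ \nu_T(g(\uxi))=\infty\big\}
\]
is a prime ideal of that ring. We denote by $m(\uxi)$ the smallest value
of $\dim K_T[\uY]/\gp_T$ as $T$ runs through all scales.

\begin{lemma}
 \label{lem:m}
The integer $m(\uxi)$ is at most equal to the transcendence degree of
$\bQ(\uxi)$ over $\bQ$. If $m(\uxi)=d$, then $\uxi$ is Diophantine in
every degree.
\end{lemma}

\begin{proof}
The first assertion holds because $\gp_T$ contains all polynomials of
$\bQ[\uY]$ which vanish at $\uxi$. If $\uxi$ is not Diophantine in every
degree, there are non-zero polynomials $f_\ell\in\bZ[\uY]$ of bounded
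degree with $|f_\ell(\uxi)|<(2H(f_\ell))^{-\ell}$ for each $\ell\ge1$.
For the scale $T_\ell=\sqrt{\ell}\,\log(2H(f_\ell))$, the sequence
$(f_\ell)$ defines a non-zero element of $\gp_T$. Thus $m(\uxi)<d$.
\end{proof}

From now on, we write $m=m(\uxi)$, we fix a scale $T$ at which this
minimum is attained, and we drop the subscript $T$ from $\nu_T$, $K_T$
and $\gp_T$. This choice leaves no room for polynomials that are only
moderately small at $\uxi$.

\begin{lemma}
 \label{lem:dichotomy}
We have $\nu(g(\uxi))=0$ for each $g\in K[\uY]\setminus\gp$.
\end{lemma}

\begin{proof}
Suppose that $g\notin\gp$ and $\nu(g(\uxi))>0$. Let $g_1,\dots,g_p$ be
generators of $\gp$. Choose representatives for the finitely many
coefficients of $g,g_1,\dots,g_p$, and let $B_\ell$ be the maximum of
$1$ and of the heights $h$ of their $\ell$-th terms. Then
$\lim_\cU B_\ell/T_\ell=0$. So $T'_\ell=\sqrt{B_\ell T_\ell}$ is a scale
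with
\[
 \lim_\cU B_\ell/T'_\ell=0
 \et
 \lim_\cU T'_\ell/T_\ell=0.
\]
The first equality shows that $g,g_1,\dots,g_p$ have coefficients in the
subfield $K_{T'}$ of $K$, and the second shows that they belong to
$\gp_{T'}$. The dimension of the algebraic set which they define does
not depend on the ground field, and it is less than $m$ since $\gp$ is
prime and $g\notin\gp$. Hence $\dim K_{T'}[\uY]/\gp_{T'}<m$, against the
choice of $T$.
\end{proof}

Suppose now that $\uxi$ has a $\rho$-chain $(\ux_i,t_i)$. Let $i(\ell)$
be the smallest index with $t_{i(\ell)}\ge T_\ell$. For each integer
$j\ge1$, we define
\[
 \ua_j=(\ux_{i(\ell)+j})_{\ell\ge1}\in({}^*\bQ)^d
 \et
 \tau_j=\lim_\cU\frac{t_{i(\ell)+j}}{T_\ell}.
\]
By Definition \ref{def:chain}, the numbers $\tau_j$ are finite and
positive, any $d+1$ consecutive points $\ua_j$ are affinely independent,
and
\begin{equation}
 \label{eq:approx}
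 \tau_{j+1}\ge\rho\tau_j,
 \qquad
 \nu(\ua_j-\uxi)\ge\tau_{j+1},
\end{equation}
the last inequality being meant for each coordinate. Moreover, if $G$ is
a polynomial over $K$ in $r$ groups of $d$ variables, of total degree at
most $D_j$ in the $j$-th group, then
\begin{equation}
 \label{eq:Liouville}
 G(\ua_1,\dots,\ua_r)\neq0
 \quad\Longrightarrow\quad
 \nu(G(\ua_1,\dots,\ua_r))\le D_1\tau_1+\cdots+D_r\tau_r.
\end{equation}
Indeed, the absolute value of a non-zero rational number is at least the
inverse of its denominator, and the denominators of the coefficients of
$G$ do not contribute to the limit.

\begin{lemma}
 \label{lem:trdeg}
Each field $K(\ua_j)$ has transcendence degree at least $m$ over $K$.
Among any $d$ consecutive indices $j$, there are at least $d-m$ for
which it has transcendence degree at least $m+1$.
\end{lemma}

\begin{proof}
Let $\gq_j$ be the prime ideal of all $g\in K[\uY]$ with $g(\ua_j)=0$.
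For such $g$, Taylor's formula at $\uxi$ and \eqref{eq:approx} give
$\nu(g(\uxi))\ge\tau_{j+1}>0$, so $g\in\gp$ by Lemma
\ref{lem:dichotomy}. Thus $\gq_j\subseteq\gp$. This proves the first
assertion, and shows that the transcendence degree is $m$ only if
$\ua_j$ is a zero of $\gp$.

Suppose that $m+1$ of the points $\ua_i,\dots,\ua_{i+d-1}$ are zeros of
$\gp$. Put $\ue_j=\ua_j-\uxi$ and $A=\tau_{i+1}+\cdots+\tau_{i+d}$. Since
$K$ has characteristic $0$, the Jacobian criterion provides
$g_1,\dots,g_{d-m}\in\gp$ and $m$ coordinate functions
$g_{d-m+1},\dots,g_d$ whose Jacobian matrix $J$ satisfies
$\det J\notin\gp$. By Lemma \ref{lem:dichotomy}, we have
$\nu(\det J(\uxi))=0$. Each entry of the column $J(\uxi)\ue_j$ has
valuation at least $\tau_{j+1}$. If $\ua_j$ is a zero of $\gp$, then its
first $d-m$ entries have valuation at least $2\tau_{j+1}$, by Taylor's
formula applied to $g_h(\ua_j)=0$, because $\nu(g_h(\uxi))=\infty$ for
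$h\le d-m$. In the expansion of the determinant of the columns
$J(\uxi)\ue_i,\dots,J(\uxi)\ue_{i+d-1}$, each term contains at least one
entry of that kind. Therefore
\[
 \nu(\det(\ue_i,\dots,\ue_{i+d-1}))\ge A+\tau_{i+1}.
\]
Each of the other determinants formed with $d$ of the vectors
$\ue_i,\dots,\ue_{i+d}$ involves $\ue_{i+d}$. By \eqref{eq:approx}, it
has valuation at least $A+\tau_{i+d+1}-\tau_{i+d}\ge A+\tau_{i+1}$. So,
expanding along the first row, we find that
\[
 \Delta=\det\begin{pmatrix}1&\cdots&1\\ \ua_i&\cdots&\ua_{i+d}\end{pmatrix}
       =\det\begin{pmatrix}1&\cdots&1\\ \ue_i&\cdots&\ue_{i+d}\end{pmatrix}
\]
satisfies $\nu(\Delta)\ge A+\tau_{i+1}$. However $\Delta\neq0$, so
\eqref{eq:Liouville} gives $\nu(\Delta)\le A+\tau_i$. This is a
contradiction.
\end{proof}

\section{Proof of the main results}

For each integer $s\ge1$, put
\[
 \gamma_s=s!\,(2e/s)^s.
\]
This sequence is increasing, since
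$\gamma_{s+1}/\gamma_s=2e(1+1/s)^{-s}$, and Stirling's formula gives
$\gamma_s\le e\sqrt{s}\,2^s<3^{s+1}$.

\begin{proposition}
 \label{prop}
Suppose that $\uxi$ has a $\rho$-chain for some $\rho\ge2$, and that
$m=m(\uxi)$ is less than $d$. Then $\rho^{d-m}\le\gamma_{m+1}^d$.
\end{proposition}

\begin{proof}
We keep the notation of the preceding section, and we assume on the
contrary that $\rho^{d-m}>\gamma_{m+1}^d$. Let $r$ be a large multiple
of $d$. Multiplying $T$ by a positive real number changes neither $K$
nor $\gp$, and divides $\nu$ and all the $\tau_j$ by that number. So,
keeping the same points $\ua_j$, we may assume that $\tau_{r+1}=1$. Then
\begin{equation}
 \label{eq:sums}
 \sum_{j=1}^r\tau_{j+1}\le2
 \et
 \sum_{j=1}^r\frac1{\tau_j}\le\frac2{\tau_1}.
\end{equation}
Below, $c_1$ and $c_2$ denote positive constants which depend only on
$d$ and $\gp$, and not on $r$.

By Lemma \ref{lem:trdeg}, we may extract from each $\ua_j$ with
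$1\le j\le r$ a tuple $\ub_j$ of $s_j\in\{m,m+1\}$ coordinates which are
algebraically independent over $K$, in such a way that $s_j=m+1$ for at
least $(d-m)r/d$ indices $j$. In particular $1\le s_j\le d$ for each
$j$, even when $m=0$. Let $\pi_j$ be the coordinate projection for which
$\ub_j=\pi_j(\ua_j)$. We use the notation of Section 3, with
\[
 w_j=\tau_{j+1},\qquad
 D_j=\Big\lfloor\frac{s_j}{2\tau_j}\Big\rfloor,\qquad
 S=s_1+\cdots+s_r.
\]
Note that
\begin{equation}
 \label{eq:cost}
 D_1\tau_1+\cdots+D_r\tau_r\le S/2.
\end{equation}

We first look for a non-zero polynomial $F\in K[\uY_1,\dots,\uY_r]$, of
total degree at most $D_j$ in $\uY_j$ for each $j$, such that
\begin{equation}
 \label{eq:conditions}
 (\partial^\sigma F)(\pi_1(\uY),\dots,\pi_r(\uY))\in\gp
 \quad\mbox{whenever}\quad
 w(\sigma)\le S+1.
\end{equation}
The number of coefficients of $F$ is
\begin{equation}
 \label{eq:unknowns}
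 \prod_{j=1}^r\binom{D_j+s_j}{s_j}
 \ge\prod_{j=1}^r\frac{(D_j+1)^{s_j}}{s_j!}
 \ge\prod_{j=1}^r\frac1{s_j!}\Big(\frac{s_j}{2\tau_j}\Big)^{s_j}.
\end{equation}
Using $1-e^{-x}\ge xe^{-x}$ and \eqref{eq:sums}, we see that the number
of multi-indices $\sigma$ in \eqref{eq:conditions} is at most
\begin{equation}
 \label{eq:indices}
 \sum_\sigma e^{S+1-w(\sigma)}
 =e^{S+1}\prod_{j=1}^r(1-e^{-\tau_{j+1}})^{-s_j}
 \le e^{S+1+2d}\prod_{j=1}^r\tau_{j+1}^{-s_j}.
\end{equation}
For each of them, the polynomial in \eqref{eq:conditions} has degree at
most $D_1+\cdots+D_r\le d/\tau_1$. As $K[\uY]/\gp$ has dimension $m$,
the image in that ring of the polynomials of degree at most $d/\tau_1$
is a vector space over $K$ of dimension at most
\begin{equation}
 \label{eq:Hilbert}
 c_1\tau_1^{-m}=c_1\prod_{j=1}^r\Big(\frac{\tau_{j+1}}{\tau_j}\Big)^m.
\end{equation}
Thus \eqref{eq:conditions} is a system of homogeneous linear equations
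over $K$ whose number is at most the product of \eqref{eq:indices} and
\eqref{eq:Hilbert}. The quotient of \eqref{eq:unknowns} by this product
is at least
\[
 c_2\prod_{j=1}^r\frac1{\gamma_{s_j}}
      \Big(\frac{\tau_{j+1}}{\tau_j}\Big)^{s_j-m}
 \ge c_2\Big(\frac{\rho^{d-m}}{\gamma_{m+1}^d}\Big)^{r/d}.
\]
This exceeds $1$ if $r$ is large enough, and then $F$ exists.

Since $w_{j-1}=\tau_j$, Lemma \ref{lem:index} and \eqref{eq:cost} give
$\ind(F)\le S/2$. Choose $\sigma$ with $w(\sigma)\le S/2$ such that
$G=\partial^\sigma F$ does not vanish at $\ub$. By \eqref{eq:Liouville}
and \eqref{eq:cost}, we have
\[
 \nu(G(\ub))\le S/2.
\]
On the other hand, consider the Taylor expansion of $G$ at the point
$\uxi^*=(\pi_1(\uxi),\dots,\pi_r(\uxi))$, namely the finite sum
\[
 G(\ub)=\sum_\kappa\frac1{\kappa!}\,
        (\partial^{\sigma+\kappa}F)(\uxi^*)\,(\ub-\uxi^*)^\kappa.
\]
By \eqref{eq:conditions}, its terms with $w(\kappa)\le S/2+1$ have
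infinite valuation. By \eqref{eq:approx}, each of the other terms has
valuation at least $w(\kappa)>S/2+1$. Hence $\nu(G(\ub))>S/2+1$, a
contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:exp}}]
Put $\rho=3^{n(n-1)}=3^{d(d+1)}$. By Lemma \ref{lem:chain1} or Lemma
\ref{lem:chain2}, the point $\uxi$ has a $\rho$-chain. If $m=m(\uxi)$
were less than $d$, then Proposition \ref{prop} would give
\[
 \rho\le\rho^{d-m}\le\gamma_{m+1}^d\le\gamma_d^d<3^{d(d+1)}.
\]
So $m(\uxi)=d$, and Lemma \ref{lem:m} shows that $\uxi$ is Diophantine
in every degree.
\end{proof}

The argument only requires $\rho>\gamma_d^d$. For $n=3$, this reads
$\rho>4e^4=218.39\ldots$ For smaller ratios $\rho\ge2$, the proposition
and Lemma \ref{lem:m} still show that the transcendence degree $t$ of a
point with a $\rho$-chain satisfies $\rho^{1-t/d}<3^{t+2}$.

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
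Let $\eta\in\mathbb{C}$ be transcendental over $\bQ$ and algebraic over
$\bQ(\uxi)$, with conjugates $\eta=\eta_1,\dots,\eta_p$ over that field.
Choose $M\in\bZ[\uY,Z]$, of degree $p$ in $Z$, such that
$M(\uxi,Z)=c\,(Z-\eta_1)\cdots(Z-\eta_p)$ with $c\neq0$. Fix $k\ge1$. For
a non-constant $g\in\bZ[Z]$ of degree at most $k$, the resultant
$f\in\bZ[\uY]$ of $M$ and $g$ with respect to $Z$ has bounded degree,
satisfies $H(f)\ll H(g)^p$, and
\[
 f(\uxi)=\pm c^{\deg g}g(\eta_1)\cdots g(\eta_p).
\]
This is non-zero because each $\eta_j$ is transcendental over $\bQ$. As
$|g(\eta_j)|\ll H(g)$ for each $j$ and as $\uxi$ is Diophantine in every
degree, we conclude that $|g(\eta)|\gg H(g)^{-\omega'}$, where $\omega'$
and the implied constant do not depend on $g$. Thus Mahler's exponent
$w_k(\eta)$ is finite for each $k$, and $\eta$ is not a $U$-number.
\end{proof}

\end{document}
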